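\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\TE}{\mathcal{T}_{+}(E)}
\newcommand{\HE}{H^{\infty}(E)}
\newcommand{\FE}{\mathcal{F}(E)}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bE}{\mathbb{E}}

\begin{document}

\title{Nevanlinna-Pick Interpolation on the Closed Disc of a $W^{\ast}$-Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

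\begin{abstract}
Let $E$ be a $W^{\ast}$-correspondence over a von Neumann algebra $M$. Muhly and Solel proved a Nevanlinna-Pick theorem for the Hardy algebra $\HE$ at points of the open disc of representations, and later at absolutely continuous boundary points. We prove a theorem that holds at every point $\fz$ of the closed disc and for two-sided equations $BX(\fz)D=C$: a Pick inequality, tested on superharmonic operators, is equivalent to approximate solvability in the unit ball of the tensor algebra. We then determine the points, on separable Hilbert space, at which this inequality always produces an exact solution in the unit ball of $\HE$, boundary values being radial limits. They are the points whose absolutely continuous projection lies in the image of $M$. Finally, at an arbitrary finite dimensional point, we give a necessary and sufficient condition for $BX(\fz)=C$ to have an exact solution of norm at most one, and we show that the solution can be taken in the tensor algebra.
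\end{abstract}

\section{Introduction}

The starting point of this paper is the interpolation theorem that Muhly and Solel proved for the Hardy algebra of a $W^{\ast}$-correspondence \cite[Theorem 5.3]{MS04}. Our aim is to free it from two restrictions: that the nodes lie in the open disc, and that the conditions act on one side only.

We recall the setting. A $W^{\ast}$-correspondence $E$ over a von Neumann algebra $M$ has a Fock space $\FE$, on which $M$ and the creation operators generate a norm closed algebra $\TE$ and an ultraweakly closed algebra $\HE$. When $M=E=\mathbb{C}$ these are the disc algebra and $H^{\infty}(\mathbb{T})$. If $\sigma$ is a normal representation of $M$ on $H$, the contractions $\fz:E\otimes_{\sigma}H\rightarrow H$ that intertwine the left actions of $M$ form a closed ``disc''. (In \cite{MS04}, $\fz$ is written $\eta^{\ast}$.) An element $X$ of $\TE$ has a value $X(\fz)\in B(H)$ at each point of this disc, and an element of $\HE$ has one when $\|\fz\|<1$. Each point also determines a completely positive map
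\[
\theta_{\fz}(a)=\fz(I_{E}\otimes a)\fz^{\ast}
\]
on $\sigma(M)^{\prime}$. Several nodes can be merged into one by forming their direct sum. The theorem of \cite{MS04} then says that, if $\|\fz\|<1$, the equation $BX(\fz)=C$ has a solution in the unit ball of $\HE$ exactly when the Pick map
\begin{equation}
(Ad\,B-Ad\,C)\circ(id-\theta_{\fz})^{-1} \label{pickmap}
\end{equation}
is completely positive. Here $Ad\,B(a)=BaB^{\ast}$.

Part of the boundary has been reached before. Completely non-coisometric points were treated in \cite[Theorem 7.4]{MS04}. In \cite{MS12}, Muhly and Solel solved the problem $X(\fz)=C$ at all \emph{absolutely continuous} points, that is, at all points where evaluation extends to an ultraweakly continuous representation of $\HE$. Their condition is that $CaC^{\ast}\leq a$ for all pure superharmonic matrices $a$ over $\sigma(M)^{\prime}$. As far as we know, this is the largest class of nodes for which a theorem has been available. Other extensions, such as the weighted theorem of Good \cite{G16}, the free function theory of Ball, Marx and Vinnikov \cite{BMV18}, and the recent papers \cite{BMS26,BP26}, concern open domains. For $E=\mathbb{C}^{d}$, Augat, Jury and Pascoe \cite{AJP20} computed the limit of the minimal interpolating norm as a node moves radially to an irreducible coisometric tuple of matrices. Beyond the absolutely continuous points the method of \cite{MS04,MS12} loses its footing, because it sees only the part of $H$ that is reached by intertwiners from induced representations, and this part may be zero.

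Our first result (Theorem \ref{main}) puts no condition on $\fz$. Call a positive matrix $a$ over $\sigma(M)^{\prime}$ superharmonic if $\theta_{\fz}(a)\leq a$. We show that $C$ is a strong limit of operators $BX(\fz)D$, with $X$ in the unit ball of $\TE$, if and only if
\[
\begin{pmatrix}
BaB^{\ast} & C\\
C^{\ast} & D^{\ast}a^{-1}D
\end{pmatrix}
\geq0
\]
for every invertible superharmonic $a$. At absolutely continuous points this gives exact solutions in $\HE$, and the case $D=I$ contains the criteria of \cite{MS04} and \cite{MS12}. The two-sided criterion appears to be new even in the open disc. (Ball and Bolotnikov \cite{BB07} solved bitangential problems for noncommutative power series, using a different, operator-argument, evaluation.)

One wants exact solutions at the other points as well. We define $X(\fz)$, for $X\in\HE$, to be the strong limit of $X(r\fz)$ as $r\rightarrow1$, when that limit exists. Let $q$ be the projection onto the absolutely continuous subspace of $\fz$. Our second result (Theorem \ref{exact}) is that, for separable $H$, the Nevanlinna-Pick theorem holds at $\fz$ with exact solutions and no loss in norm \emph{if and only if} $q\in\sigma(M)$. The previously known case is $q=I$. At the opposite extreme, $q=0$, we find that every contraction in the von Neumann algebra generated by the point is the value of an element of the unit ball of $\HE$. If $q$ merely has finite rank, there are exact solutions of norm at most $1+\varepsilon$ (Theorem \ref{finiterank}). This is a relative of the Pick-and-peak theorems of Izzo \cite{I18} and of Davidson and Hartz \cite{DH23}.

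When $q\notin\sigma(M)$, then, exact interpolation in the unit ball requires a stronger condition. Our third result (Theorem \ref{stein}) identifies it for left-sided problems at all finite dimensional points. The equation $BX(\fz)=C$ is solvable in the unit ball of $\HE$ if and only if it is solvable in the unit ball of $\TE$, and this happens if and only if two explicit maps, which replace (\ref{pickmap}), are completely positive.

We do not use commutant lifting. The first theorem is proved by duality, in the tradition of \cite{S67,CLW92,Mc96,DHam11}. The sources of the other ideas that we borrow are indicated where they are used.

Section 2 fixes notation and collects what we need about superharmonic operators. Section 3 contains the Nevanlinna-Pick theorem for the closed disc. Exact interpolation is the subject of Section 4, and finite dimensional points are treated in Section 5. Section 6 gives examples.

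\section{Preliminaries}

We use the terminology of \cite{MS04}. The left action $\varphi$ of $M$ on $E$ and all representations are assumed to be unital, but they need not be faithful. We write $m\xi$ for $\varphi(m)\xi$ and identify $M$ with its image in $\mathcal{L}(\FE)$, so that $mT_{\xi}m^{\prime}=T_{m\xi m^{\prime}}$ and $T_{\xi}^{\ast}T_{\zeta}=\langle\xi,\zeta\rangle$. A \emph{polynomial} is an element of the algebra generated by $M$ and the $T_{\xi}$, $\xi\in E$. The closed unit balls of our algebras are denoted $\TE_{1}$ and $\HE_{1}$, and $A^{(n)}$ is the direct sum of $n$ copies of $A$. Hilbert space inner products are linear in the first variable.

A \emph{point} on a Hilbert space $H$ consists of a normal representation $\sigma$ of $M$ on $H$ and a contraction $\fz:E\otimes_{\sigma}H\rightarrow H$ with $\fz(\varphi(m)\otimes I)=\sigma(m)\fz$ for $m\in M$. We refer to it simply as $\fz$, and put $N=\sigma(M)^{\prime}$. Two known facts will be used throughout.

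\begin{enumerate}
\item There is a completely contractive representation $X\mapsto X(\fz)$ of $\TE$ with $m(\fz)=\sigma(m)$ and $T_{\xi}(\fz)x=\fz(\xi\otimes x)$ \cite[Theorem 2.9]{MS04}.

\item If $\|\fz\|<1$, it extends to an ultraweakly continuous contractive representation of $\HE$, and $X(\fz)$ is an analytic function of $\fz$ (\cite[Corollary 2.14]{MS04}, \cite[Lemma 2.1]{MS12}).
\end{enumerate}

\begin{definition}
An element $X$ of $\HE$ \emph{has a value at} a point $\fz$ if $X(r\fz)$ converges strongly as $r\uparrow1$. The limit is denoted $X(\fz)$.
\end{definition}

This agrees with the earlier meaning of $X(\fz)$ when $\|\fz\|<1$ or $X\in\TE$. An equation involving $X(\fz)$ always includes the assertion that the value exists.

Direct sums of points are points, and evaluation respects them. We write $\theta$ for the normal, completely positive contraction $\theta_{\fz}$ on $N$, and also for its entrywise extension to $M_{n}(N)$, which is the map attached to $\fz^{(n)}$. The generalized powers $\fz^{[n]}:E^{\otimes n}\otimes H\rightarrow H$ are given by $\fz^{[0]}=I$ and $\fz^{[n+1]}=\fz(I_{E}\otimes\fz^{[n]})$, and $\theta^{n}(a)=\fz^{[n]}(I\otimes a)\fz^{[n]\ast}$.

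\begin{definition}
A positive element $a$ of $M_{n}(N)$ is \emph{superharmonic} if $\theta(a)\leq a$, and \emph{harmonic} if $\theta(a)=a$. It is a \emph{potential} (``pure superharmonic'' in \cite{MS11}) if it is superharmonic and $\theta^{k}(a)\rightarrow0$ strongly. We let $q=q_{\fz}\in N$ be the projection onto the closed span of the ranges of the potentials in $N$, and put $p=p_{\fz}=I-q$. The point is \emph{absolutely continuous} if $q=I$ and \emph{singular} if $q=0$.
\end{definition}

Under their standing countability assumptions, Muhly and Solel show that this notion of absolute continuity is the one described in the Introduction \cite[Theorems 4.6 and 4.7]{MS11}. Completely non-coisometric points, and interior points among them, are absolutely continuous, since for them the potential $I-\lim\theta^{k}(I)$ is injective.

If $a$ is superharmonic, then $h=\lim\theta^{k}(a)$ is harmonic and $a-h=\sum_{k\geq0}\theta^{k}(a-\theta(a))$ is a potential. This is the Riesz decomposition of $a$. Since $0\leq a-\theta(a)\leq a-h$,
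\begin{equation}
p\,(a-\theta(a))=0\quad\text{for every superharmonic }a\in N. \label{defect}
\end{equation}

Suppose that $K$ \emph{intertwines} a point $\fw$ with $\fz$, meaning that $KX(\fw)=X(\fz)K$ for $X\in\TE$. Then $\fz(I_{E}\otimes K)=K\fw$, and so
\begin{equation}
\theta_{\fz}(KaK^{\ast})=K\theta_{\fw}(a)K^{\ast}. \label{transport}
\end{equation}
Hence $a\mapsto KaK^{\ast}$ carries potentials to potentials, and
\begin{equation}
p_{\fz}Kq_{\fw}=0. \label{actoac}
\end{equation}
Applied to inclusions and coordinate projections, this gives $q_{\fz\oplus\fw}=q_{\fz}\oplus q_{\fw}$.

For a potential $a\in N$, put $b=a-\theta(a)$ and define $K_{a}:\FE\otimes_{\sigma}H\rightarrow H$ by
\[
K_{a}^{\ast}x=\bigoplus_{n\geq0}(I\otimes b^{1/2})\fz^{[n]\ast}x.
\]
These Poisson kernels come from \cite{P03,MS11}, as does the substance of the next lemma. We have $K_{a}K_{a}^{\ast}=\sum\theta^{n}(b)=a$, so the ranges of the $K_{a}$ span $qH$. We write $R_{r}$ for the operator that multiplies tensors of degree $n$ by $r^{n}$.

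\begin{lemma}
\label{ac}The space $qH$ is invariant under $X(\fz)$, $X\in\TE$. For every $X\in\HE$ the strong limit $X_{ac}=\lim_{r\uparrow1}X(r\fz)q$ exists, and
\begin{equation}
X_{ac}K_{a}=K_{a}(X\otimes I) \label{poisson}
\end{equation}
for all potentials $a\in N$. The map $X\mapsto X_{ac}$ is contractive and ultraweakly continuous.
\end{lemma}

\begin{proof}
Since $K_{a}(\xi_{1}\otimes\cdots\otimes\xi_{n}\otimes x)=T_{\xi_{1}}(\fz)\cdots T_{\xi_{n}}(\fz)b^{1/2}x$, the identity $X(r\fz)K_{a}R_{r}=K_{a}R_{r}(X\otimes I)$ holds for polynomials and $0\leq r\leq1$. The case $r=1$ gives the invariance. For $r<1$ the identity extends to $\HE$ by ultraweak continuity. As $R_{r}\rightarrow I$ strongly and $\|X(r\fz)\|\leq\|X\|$, we get $X(r\fz)K_{a}\rightarrow K_{a}(X\otimes I)$ strongly. Thus $X_{ac}$ exists and satisfies (\ref{poisson}). That equation shows that $X\mapsto X_{ac}$ is ultraweakly continuous on bounded sets, which suffices by the Krein-\v{S}mulian theorem.
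\end{proof}

We may therefore form the restriction $\fz_{ac}$ of $\fz$ to $qH$ and its compression $\fz_{s}$ to $pH$. Both are points, and $p\fz=\fz_{s}(I_{E}\otimes p)$.

Lastly, fix a faithful normal representation of $M$ on a space $H_{0}$, and let $\fs$ be the point on $\FE\otimes H_{0}$ with $X(\fs)=X\otimes I$. The map $X\mapsto X\otimes I$ is isometric and an ultraweak homeomorphism \cite[Lemma 2.1]{MS04}. Since $\theta_{\fs}^{n}(I)$ is the projection onto the tensors of degree at least $n$, it tends to zero. So $\fs$ is absolutely continuous and has no nonzero harmonic elements.

\section{Nevanlinna-Pick Theorem on the Closed Disc}

Let $\cV(\fz)$ be the weak operator closure of $\{X(\fz)\mid X\in\TE_{1}\}$. It is weakly compact, convex and balanced. By convexity it is also the strong closure.

\begin{theorem}
\label{main}Let $\fz$ be any point on $H$, let $G_{1}$ and $G_{2}$ be Hilbert spaces, and let $D:G_{1}\rightarrow H$, $B:H\rightarrow G_{2}$ and $C:G_{1}\rightarrow G_{2}$ be bounded operators. The following are equivalent.

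\begin{enumerate}
\item There is a net $\{X_{\nu}\}$ in $\TE_{1}$ with $BX_{\nu}(\fz)D\rightarrow C$ strongly.

\item $C=BWD$ for some $W\in\cV(\fz)$.

\item For every $n$ and every invertible superharmonic $a\in M_{n}(N)$,
\begin{equation}
\begin{pmatrix}
B^{(n)}aB^{(n)\ast} & C^{(n)}\\
C^{(n)\ast} & D^{(n)\ast}a^{-1}D^{(n)}
\end{pmatrix}
\geq0. \label{pick}
\end{equation}
\end{enumerate}

These conditions are necessary for the existence of an $X\in\HE_{1}$ with $BX(\fz)D=C$. If $\fz$ is absolutely continuous, they are also sufficient.
\end{theorem}

We call (3) the \emph{Pick condition}.

\begin{remark}
\label{special}A system $B_{i}X(\fz_{i})D_{i}=C_{i}$, $1\leq i\leq k$, is the single equation obtained by taking direct sums of the points and of the data. Nodes may be repeated, so left and right conditions may be imposed together.

Suppose $D=I$. Taking a Schur complement, and noting that $a+\varepsilon I$ is superharmonic whenever $a$ is, we see that the Pick condition becomes
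\begin{equation}
C^{(n)}aC^{(n)\ast}\leq B^{(n)}aB^{(n)\ast}\quad\text{for all }n\text{ and all superharmonic }a\in M_{n}(N). \label{left}
\end{equation}
If the spectral radius of $\theta$ is less than one, the superharmonic elements are the $(id-\theta)^{-1}(b)$ with $b\geq0$, and (\ref{left}) says that the map (\ref{pickmap}) is completely positive. For $\fz=\eta_{1}^{\ast}\oplus\cdots\oplus\eta_{k}^{\ast}$ with $\|\eta_{i}\|<1$, this is the criterion of \cite[Theorem 5.3]{MS04}. If $\fz$ is absolutely continuous and $B=I$, then (\ref{left}) characterizes the same operators $C$ as the criterion of \cite{MS12}, which shows that in this case potentials are the only test elements needed.
\end{remark}

The proof rests on a formula for the norm of a vector functional. The device of adjoining a small multiple of the given representation is akin to the one behind the double commutant theorem of Blecher and Solel \cite{BS04}.

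\begin{lemma}
\label{functional}Let $\fz$ be a point on $H$.

\begin{enumerate}
\item If $a\in N$ is invertible and superharmonic, and $X\in\HE$ has a value at $\fz$, then $\|a^{-1/2}X(\fz)a^{1/2}\|\leq\|X\|$.

\item For $x,y\in H$, the functional $\omega(X)=\langle X(\fz)x,y\rangle$ on $\TE$ has norm
\[
\|\omega\|=\inf\|a^{-1/2}x\|\,\|a^{1/2}y\|,
\]
where $a$ runs over the invertible superharmonic elements of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\fw=a^{-1/2}\fz(I_{E}\otimes a^{1/2})$. Then $\fw\fw^{\ast}=a^{-1/2}\theta(a)a^{-1/2}\leq I$, so $\fw$ is a point. For $r<1$ we have $a^{-1/2}X(r\fz)a^{1/2}=X(r\fw)$, first for polynomials and then for all $X\in\HE$. This proves (1), and shows that $\|\omega\|$ is at most the infimum in (2).

For the reverse inequality, extend $\omega$ to the $C^{\ast}$-algebra $\mathcal{L}(\FE)$ without changing its norm. There are then a $\ast$-representation $\tau$ of this algebra on a space $L$ and vectors $u,v\in L$ with $\|u\|=1$, $\|v\|=\|\omega\|$ and $\omega(X)=\langle\tau(X)u,v\rangle$. Fix $\varepsilon>0$, and let $\mathcal{G}\subseteq L\oplus H$ be the closure of the space of vectors
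\[
g_{X}=\tau(X)u\oplus\varepsilon X(\fz)x,\qquad X\in\TE.
\]
Let $\rho(X)$ be the restriction of $\tau(X)\oplus X(\fz)$ to the invariant subspace $\mathcal{G}$. The map $\xi\otimes l\mapsto\tau(T_{\xi})l$ is isometric on $E\otimes L$, and $\fz$ is contractive. Hence $\xi\otimes g\mapsto\rho(T_{\xi})g$ defines a contraction $\fv:E\otimes\mathcal{G}\rightarrow\mathcal{G}$. The operator $K=\varepsilon^{-1}P_{H}|_{\mathcal{G}}$ satisfies $K\rho(X)=X(\fz)K$. In particular it intertwines two $\ast$-representations of $M$, so $KK^{\ast}\in N$. The calculation (\ref{transport}) does not use normality, and it gives
\[
\theta(KK^{\ast})=K\fv\fv^{\ast}K^{\ast}\leq KK^{\ast}.
\]
Thus $a=KK^{\ast}+\varepsilon I$ is invertible and superharmonic.

Since $x=Kg_{1}$ and $\|a^{-1/2}K\|\leq1$, we have $\|a^{-1/2}x\|^{2}\leq1+\varepsilon^{2}\|x\|^{2}$. Also, $\langle Kg_{X},y\rangle=\omega(X)=\langle g_{X},v\oplus0\rangle$ for all $X$, so $K^{\ast}y=P_{\mathcal{G}}(v\oplus0)$. Therefore $\|a^{1/2}y\|^{2}\leq\|\omega\|^{2}+\varepsilon\|y\|^{2}$. Now let $\varepsilon\rightarrow0$.
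\end{proof}

\begin{proof}
(of Theorem \ref{main}) The equivalence of (1) and (2) follows from the properties of $\cV(\fz)$ noted above. The inequality (\ref{pick}) says that
\begin{equation}
|\langle C^{(n)}g_{1},g_{2}\rangle|\leq\|a^{-1/2}D^{(n)}g_{1}\|\,\|a^{1/2}B^{(n)\ast}g_{2}\|,\qquad g_{i}\in G_{i}^{n}. \label{scalarpick}
\end{equation}
Suppose that $W$ lies in $\cV(\fz)$, or is the value at $\fz$ of an element of $\HE_{1}$. By Lemma \ref{functional}(1), applied to $\fz^{(n)}$, we have $\|a^{-1/2}W^{(n)}a^{1/2}\|\leq1$. So $C=BWD$ satisfies (\ref{scalarpick}). This proves that (2) implies (3), and it proves the assertion of necessity.

Suppose that (2) fails. Separating $C$ from the weakly compact, convex, balanced set $B\cV(\fz)D$, we find $n$ and $g_{i}\in G_{i}^{n}$ with
\[
|\langle C^{(n)}g_{1},g_{2}\rangle|>\sup_{X\in\TE_{1}}|\langle X(\fz^{(n)})D^{(n)}g_{1},B^{(n)\ast}g_{2}\rangle|.
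\]
By Lemma \ref{functional}(2), the supremum equals the infimum over $a$ of the right side of (\ref{scalarpick}). Thus (3) fails.

Finally, let $\fz$ be absolutely continuous, and let $X$ be an ultraweak cluster point of the net in (1). Then $X\in\HE_{1}$, and $BX(\fz)D=C$ by Lemma \ref{ac}.
\end{proof}

The case $B=D=I$ will be used repeatedly.

\begin{corollary}
\label{values}An operator $W$ belongs to $\cV(\fz)$ if and only if $W^{(n)}aW^{(n)\ast}\leq a$ for all $n$ and all superharmonic $a\in M_{n}(N)$.
\end{corollary}

\section{Exact Interpolation}

We now determine the points at which the last assertion of Theorem \ref{main} is valid.

\begin{theorem}
\label{exact}For a point $\fz$ on a separable Hilbert space, the following are equivalent.

\begin{enumerate}
\item Whenever $B$, $C$ and $D$ satisfy the Pick condition at $\fz$, there is an $X\in\HE_{1}$ with $BX(\fz)D=C$.

\item There is an $X\in\HE_{1}$ with $X(\fz)=q$.

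\item $q\in\sigma(M)$.
\end{enumerate}

In particular, (1) holds at every singular point. If $M$ is a factor, (1) holds if and only if $\fz$ is absolutely continuous or singular.
\end{theorem}

The same method gives the following companion result.

\begin{theorem}
\label{finiterank}Let $\fz$ be a point on a separable Hilbert space, and suppose that $q$ has finite rank. Then $B$, $C$ and $D$ satisfy the Pick condition if and only if, for every $\varepsilon>0$, there is an $X\in\HE$ with $\|X\|\leq1+\varepsilon$ and $BX(\fz)D=C$.
\end{theorem}

Three lemmas prepare for the proofs. The first is a form, in terms of superharmonic operators, of the structure theorem of Davidson, Katsoulis and Pitts \cite{DKP01}, which was carried over to correspondences in \cite{MS11}. We prove directly what we need.

\begin{lemma}
\label{structure}Let $\fz$ be a point.

\begin{enumerate}
\item The compression $\fz_{s}$ is singular.

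\item Every superharmonic element of $N$ commutes with $q$.

\item If $\fz$ is singular, every superharmonic element of $N$ commutes with $X(\fz)$ for all $X\in\TE$.
\end{enumerate}
\end{lemma}

\begin{proof}
A positive invertible $a\in N$ is superharmonic if and only if $a^{-1/2}\fz(I\otimes a^{1/2})$ is a contraction, that is, if and only if $\fz^{\ast}a^{-1}\fz\leq I\otimes a^{-1}$.

Let $a\in pNp$ be superharmonic for $\fz_{s}$ and invertible in $pNp$, with inverse $c$. Since $p\fz=\fz_{s}(I\otimes p)$, we have $\fz^{\ast}c\fz\leq I\otimes c$. Together with $\fz^{\ast}\fz\leq I$, this shows that
\[
(I+tc)^{-1}=q+a(a+t)^{-1}
\]
is superharmonic for $\fz$ for all $t>0$. By (\ref{defect}), and because $p\theta(q)p=0$, the element $a(a+t)^{-1}$ is fixed by $\theta_{\fz_{s}}=p\theta(\cdot)p$. Multiplying by $t$ and letting $t\rightarrow\infty$, we see that $a$ is fixed too. If $a_{0}$ is a potential for $\fz_{s}$, this applies to $a_{0}+p$ and to $p$. So $a_{0}$ is harmonic, and hence zero. This proves (1).

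Next let $h\in N$ be harmonic, and put $\delta=\fz(I\otimes h)-h\fz$. Then
\[
\delta\delta^{\ast}=\theta(h^{2})-2h^{2}+h\fz\fz^{\ast}h\leq\theta(h^{2})-h^{2}.
\]
Consequently $a=\|h\|^{2}I-h^{2}$ is superharmonic, with $a-\theta(a)\geq\delta\delta^{\ast}$. By (\ref{defect}), $p\delta=0$, which means that $ph$ intertwines $\fz$ with $\fz_{s}$. When $p=I$ this is (3), since all superharmonic elements are then harmonic. In general, (1) and (\ref{actoac}) give $phq=0$, so $h$ commutes with $q$. Potentials obviously commute with $q$, and (2) follows from the Riesz decomposition.
\end{proof}

\begin{corollary}
\label{singularvalues}For every point, $q\in\cV(\fz)$. If $\fz$ is singular, then $\cV(\fz)$ is the unit ball of the von Neumann algebra generated by $\{X(\fz)\mid X\in\TE\}$.
\end{corollary}

\begin{proof}
A contraction $W$ that commutes with $a\geq0$ satisfies $WaW^{\ast}\leq a$. Apply Lemma \ref{structure} to $\fz^{(n)}$ and use Corollary \ref{values}.
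\end{proof}

For row isometries the second assertion is known from \cite{DKP01,DLP05,K13}. The next lemma says that the behavior of a function in the open disc constrains its approximate values at $\fz$ only on $qH$.

\begin{lemma}
\label{glue}Let $W\in\cV(\fz)$ and $X\in\TE_{1}$, and suppose $X(\fz)q=Wq$. Then there is a net $\{Y_{\nu}\}$ in $\TE_{1}$ such that $Y_{\nu}\rightarrow X$ ultraweakly and $Y_{\nu}(\fz)\rightarrow W$ strongly.
\end{lemma}

\begin{proof}
It is enough to show that $V=X(\fs)\oplus W$ lies in $\cV(\fs\oplus\fz)$. We check the inequality of Corollary \ref{values} separately for potentials and for harmonic elements. The operator $V$ agrees with $X(\fs\oplus\fz)$ on the range of $q_{\fs\oplus\fz}=I\oplus q$, so the inequality holds for potentials. If $h$ is harmonic for $\fs^{(n)}\oplus\fz^{(n)}$, its first diagonal block is harmonic for $\fs^{(n)}$, and so is zero. Since $h\geq0$, we have $h=0\oplus h^{\prime}$ with $h^{\prime}$ harmonic for $\fz^{(n)}$. The inequality for $h$ now follows from $W\in\cV(\fz)$.
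\end{proof}

To turn approximate values into radial limits we average functions that change on disjoint ranges of $r$, much as in Bishop's construction of peak functions \cite{B59}.

\begin{lemma}
\label{radial}Let $\fz$ be a point on a separable space $H$, and let $W\in B(H)$. Let $\cK$ be a nonempty convex subset of $\HE_{1}$, all of whose elements have values at $\fz$. Suppose that for each $X\in\cK$ there is a net $\{Y_{\nu}\}$ in $\cK$ with $Y_{\nu}\rightarrow X$ ultraweakly and $Y_{\nu}(\fz)\rightarrow W$ weakly. Then $W$ is the value at $\fz$ of an element of $\HE_{1}$.
\end{lemma}

\begin{proof}
Let $\{x_{j}\}_{j\geq1}$ be dense in the unit ball of $H$, and put $|A|=\sum2^{-j}\|Ax_{j}\|$. Then $|A|\leq\|A\|$, and $|\cdot|$ defines a complete metric for the strong topology on the unit ball of $B(H)$.

We first claim that, given $X\in\cK$, $s<1$ and $\varepsilon>0$, there is a $Y\in\cK$ with
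\begin{equation}
|Y(\fz)-W|<\varepsilon\quad\text{and}\quad|Y(r\fz)-X(r\fz)|<\varepsilon\quad(0\leq r\leq s). \label{onestep}
\end{equation}
By Cauchy's estimates, the functions $r\mapsto Y(r\fz)$, $Y\in\HE_{1}$, have a common Lipschitz constant on $[0,s]$. So it suffices to treat finitely many radii $r_{1},\ldots,r_{l}$. The tuple $(X(r_{1}\fz),\ldots,X(r_{l}\fz),W)$ is in the weak closure of the convex set of tuples $(Y(r_{1}\fz),\ldots,Y(r_{l}\fz),Y(\fz))$, $Y\in\cK$. It is therefore in the strong closure, and the claim follows.

Now suppose $X\in\cK$ and $|X(\fz)-W|<\delta$. Choose $s_{1}<1$ so that $|X(r\fz)-W|<\delta$ for $s_{1}\leq r\leq1$. Given $s_{j}$, choose $Y_{j}$ satisfying (\ref{onestep}) with $s=s_{j}$ and $\varepsilon=\delta/2$. Then choose $s_{j+1}\in(s_{j},1)$ so that $|Y_{j}(r\fz)-W|<\delta/2$ for $s_{j+1}\leq r\leq1$. The quantity $|Y_{j}(r\fz)-X(r\fz)|$ never exceeds $2$, and it is less than $3\delta/2$ unless $s_{j}<r<s_{j+1}$. Each $r$ lies in at most one of these intervals. So if $k\geq4/\delta$, the mean $X^{\prime}=k^{-1}\sum_{j=1}^{k}Y_{j}\in\cK$ satisfies
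\[
|X^{\prime}(\fz)-W|<\delta/2,\qquad\sup_{0\leq r\leq1}|X^{\prime}(r\fz)-X(r\fz)|\leq2\delta.
\]

Iteration gives a sequence $\{X_{n}\}$ in $\cK$ for which the continuous paths $r\mapsto X_{n}(r\fz)$ converge uniformly on $[0,1]$. The limit is a strongly continuous path that ends at $W$. If $X_{\infty}$ is an ultraweak cluster point of $\{X_{n}\}$, this path equals $X_{\infty}(r\fz)$ for $r<1$. Hence $X_{\infty}(\fz)=W$.
\end{proof}

At a singular point, Lemmas \ref{glue} and \ref{radial}, with $\cK=\TE_{1}$, already show that every $W\in\cV(\fz)$ is a value. In general we must build a set $\cK$ whose elements all have the correct values on $qH$.

\medskip

\begin{proof}
(of Theorem \ref{exact}) By Corollary \ref{singularvalues} and Theorem \ref{main}, (1) implies (2).

Assume (2). Let $a\in N$ be a potential and put $b=a-\theta(a)$. By (\ref{poisson}), $K_{a}(X\otimes I)=K_{a}$. A contraction and its adjoint have the same fixed vectors, so $(X\otimes I)K_{a}^{\ast}=K_{a}^{\ast}$. Let $P_{0}$ be the projection of $\FE\otimes_{\sigma}H$ onto its summand $H$. Then $X(0)\in\sigma(M)$ and $P_{0}(X\otimes I)=X(0)P_{0}$, as one checks on polynomials. It follows that $X(0)b^{1/2}=b^{1/2}$. The same argument for the potential $\theta^{n}(a)$ gives $X(0)\theta^{n}(b)=\theta^{n}(b)$. Summing, we get $X(0)a=a$, and so $X(0)q=q$.

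Now let $y=cx$, with $c\in N$ and $x\in qH$. Then $X(0)y=y$. The analytic function $\lambda\mapsto\langle X(\lambda\fz)y,y\rangle$ on the unit disc attains its maximum modulus at $0$, so it is constant. Letting $\lambda\uparrow1$ gives $\langle qy,y\rangle=\|y\|^{2}$. Thus $qH$ is invariant under $N$, and $q\in N^{\prime}=\sigma(M)$. This is (3).

Assume (3), and let $W\in\cV(\fz)$. By Theorem \ref{main}, it suffices to show that $W$ is the value of an element of $\HE_{1}$. Since $q$ is central in $\sigma(M)$, we have $q=\sigma(e)$ for a central projection $e$ of $M$. Put $f=1-e$.

\emph{Step 1. We may assume that $fEe=0$.} Write $E=E^{\prime}\oplus fEe$, where $E^{\prime}$ is the $W^{\ast}$-correspondence $\{\xi\mid f\xi e=0\}$. Let $\fz^{\prime}$ and $\fs^{\prime}$ be the points for $E^{\prime}$ obtained by restricting $\fz$ and $\fs$. For $\xi\in fEe$ we have $T_{\xi}(\fz)=pT_{\xi}(\fz)q=0$. Hence $\theta_{\fz^{\prime}}=\theta_{\fz}$, so that $q_{\fz^{\prime}}=q$ and $\cV(\fz^{\prime})=\cV(\fz)$. Also $\theta_{\fs^{\prime}}^{n}(I)\leq\theta_{\fs}^{n}(I)\rightarrow0$, so $\fs^{\prime}$ is absolutely continuous. By Lemma \ref{ac}, evaluation at $\fs^{\prime}$ yields an ultraweakly continuous contraction $j:H^{\infty}(E^{\prime})\rightarrow\HE$ with $j(X)\otimes I=X(\fs^{\prime})$. For $r<1$ we have $j(X)(r\fz)=X(r\fz^{\prime})$, since this is so for polynomials. A solution for $E^{\prime}$ therefore gives one for $E$.

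From now on, $Ee=eEe$ and $fE=fEf$.

\emph{Step 2. A family of functions that have values at $\fz$.} Let $\cR_{0}$ be the $\ast$-algebra generated by $M$ and $\{T_{\xi}\mid\xi\in Ee\}$, and let $\cR$ be its ultraweak closure. Since $T_{\xi_{1}}\cdots T_{\xi_{n}}e=T_{\xi_{1}e}\cdots T_{\xi_{n}e}$, the norm closure $\overline{\cR}_{0}$ contains $\TE e$, and $\cR$ contains $\HE e$. For $\xi\in Ee$ and $\zeta\in E$,
\begin{equation}
T_{\xi}^{\ast}f=0,\qquad T_{\xi}^{\ast}T_{\zeta}=\langle\xi,\zeta\rangle. \label{relations}
\end{equation}
Consequently $\overline{\cR}_{0}\,\TE f\subseteq\TE f$ and $\cR\,\TE f\subseteq\HE f$.

Let $L\subseteq\FE\otimes_{\sigma}pH$ be the closed span of $pH$ and the tensors $\xi_{1}\otimes\cdots\otimes\xi_{n}\otimes x$ with $\xi_{i}\in eE$ and $x\in pH$. It reduces $m\otimes I$ and $T_{\xi}\otimes I$ for $m\in M$ and $\xi\in eE$. So $\rho(A)=(A\otimes I)|_{L}$ is a normal representation of $\cR$, and $\rho(f)$ is the projection of $L$ onto $pH$. For $0\leq r\leq1$, define a point $\fv_{r}$ on $L$, with representation $\rho|_{M}$, by
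\[
T_{\xi}(\fv_{r})=(T_{e\xi}\otimes I)|_{L}+rT_{f\xi}(\fz_{s})\rho(f).
\]
The operator $\fv_{r}$ is a contraction, because it maps $eE\otimes L$ isometrically into $\rho(e)L$ and $fE\otimes L$ contractively into $pH$. Write $\fv=\fv_{1}$. The projection $\rho(f)$ intertwines $\fv$ with $\fz_{s}$, so Lemma \ref{structure}(1) and (\ref{actoac}) give
\begin{equation}
q_{\fv}\leq\rho(e). \label{qv}
\end{equation}

Define $J:L\rightarrow H$ to be $\fz^{[n]}$ on tensors of degree $n$. If $J_{n}$ is this piece of $J$, then $J_{n}J_{n}^{\ast}=\psi^{n}(p)$, where $\psi(a)=\fz(\varphi(e)\otimes a)\fz^{\ast}=q\theta(a)$. Since $p+\psi(I)\leq I$, induction gives $\sum_{n\leq k}\psi^{n}(p)\leq I$ for all $k$. So $J$ is a contraction. Moreover, $JR_{r}$ intertwines $\fv_{r}$ with $r\fz$. This is immediate for $m\in M$ and for $T_{\xi}$ with $\xi\in eE$. For $\xi\in fE$ it holds because $J$ maps $\rho(e)L$ into $qH$, while $T_{\xi}(\fz)=pT_{\xi}(\fz)p$.

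Let $Z\in\TE f$. For $\xi\in Ee$ we have $\rho(T_{\xi})^{\ast}\rho(f)=0$ and $\rho(T_{\xi})^{\ast}T_{\zeta}(\fv_{r})=\rho(\langle\xi,\zeta\rangle)$. Comparison with (\ref{relations}) shows that $(AZ)(\fv_{r})=\rho(A)Z(\fv_{r})$ for $A\in\cR_{0}$. Regarding $p$ as a map of $H$ onto $pH\subseteq L$, we conclude that
\[
(AZ)(r\fz)=JR_{r}\rho(A)Z(\fv_{r})p,\qquad r<1.
\]
By ultraweak continuity this holds for all $A\in\cR$. As $r\uparrow1$, $Z(\fv_{r})\rightarrow Z(\fv)$ in norm and $R_{r}\rightarrow I$ strongly. Thus $AZ$ has a value at $\fz$, namely
\begin{equation}
(AZ)(\fz)=J\rho(A)Z(\fv)p,\qquad A\in\cR,\ Z\in\TE f. \label{AZ}
\end{equation}

\emph{Step 3. The set $\cK$.} By compactness there is an $X_{0}\in\HE_{1}$ such that $(X_{0},W)$ lies in the ultraweak closure of the convex set $\{(X,X(\fz))\mid X\in\TE,\ \|X\|<1\}$. So there is a net $(X_{\nu},X_{\nu}(\fz))$ in this set that converges to $(X_{0},W)$ in the ultrastrong-$\ast$ topology. By Lemma \ref{ac}, $X_{0}e$ has the value $Wq$ at $\fz$.

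The operators $A_{\nu}=(1-X_{\nu}eX_{\nu}^{\ast})^{1/2}$ are invertible in $\overline{\cR}_{0}$, and they converge ultrastrongly to $A=(1-X_{0}eX_{0}^{\ast})^{1/2}\in\cR$. Put $Z_{\nu}=A_{\nu}^{-1}X_{\nu}f\in\TE f$. Since $X_{\nu}fX_{\nu}^{\ast}\leq A_{\nu}^{2}$, we have $\|Z_{\nu}\|\leq1$. Passing to a subnet, we may assume that $Z_{\nu}(\fv)$ converges weakly to some $W^{\prime}\in\cV(\fv)$, and $W^{\prime}\rho(e)=0$. By (\ref{AZ}), $X_{\nu}(\fz)p=J\rho(A_{\nu})Z_{\nu}(\fv)p$. The $\rho(A_{\nu})$ are self-adjoint and converge strongly, so we may pass to the weak limit:
\begin{equation}
Wp=J\rho(A)W^{\prime}p. \label{Wp}
\end{equation}

Now set
\[
\cK=\{X_{0}e+AZ\mid Z\in\TE f,\ \|Z\|\leq1\}.
\]
This is a convex subset of $\HE$, and its elements have values at $\fz$. They are contractions, because
\[
(X_{0}e+AZ)(X_{0}e+AZ)^{\ast}=X_{0}eX_{0}^{\ast}+AZZ^{\ast}A\leq1.
\]
For $Z$ as in the definition of $\cK$, (\ref{qv}) gives $Z(\fv)q_{\fv}=0=W^{\prime}q_{\fv}$. Lemma \ref{glue}, applied at $\fv$, provides $Y_{\mu}\in\TE_{1}$ with $Y_{\mu}\rightarrow Z$ ultraweakly and $Y_{\mu}(\fv)\rightarrow W^{\prime}$ strongly. The elements $X_{0}e+AY_{\mu}f$ of $\cK$ converge ultraweakly to $X_{0}e+AZ$. By (\ref{AZ}) and (\ref{Wp}), their values at $\fz$ converge to $Wq+Wp=W$. Lemma \ref{radial} completes the proof.
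\end{proof}

\begin{proof}
(of Theorem \ref{finiterank}) If solutions exist for all $\varepsilon$, then $B$, $(1+\varepsilon)^{-1}C$ and $D$ satisfy the Pick condition, and we let $\varepsilon\rightarrow0$. For the converse it suffices to show that, for $0<t<1$, each $W\in t\cV(\fz)$ is the value of an element of $\HE_{1}$. Put
\[
\cK=\{X\in\TE\mid\|X\|<1,\ X(\fz)q=Wq\}.
\]
The range of the map $X\mapsto X(\fz)q$ on $\TE$ is finite dimensional. So it contains $Wq$, and the map has a bounded linear right inverse $S$ on it. Suppose $Y_{\nu}\in\TE$, $\sup\|Y_{\nu}\|<1$ and $Y_{\nu}(\fz)\rightarrow W$ strongly. Then the corrections $S(Wq-Y_{\nu}(\fz)q)$ tend to zero in norm, and $Y_{\nu}+S(Wq-Y_{\nu}(\fz)q)$ is eventually in $\cK$. In particular, $\cK$ is not empty. Given $X\in\cK$, let $t^{\prime}=\max(t,\|X\|)$ and apply Lemma \ref{glue} to $X/t^{\prime}$ and $W/t^{\prime}$. Multiplying the resulting net by $t^{\prime}$ and correcting it as above, we obtain the net required in Lemma \ref{radial}.
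\end{proof}

\section{Finite Dimensional Points}

In this section $H$ is finite dimensional, while $M$ and $E$ remain arbitrary. Since $\theta$ is a contraction on the finite dimensional space $N$, the limit
\[
\bE=\lim_{n\rightarrow\infty}\frac{1}{n}\sum_{k=0}^{n-1}\theta^{k}
\]
exists. It is the projection onto the kernel of $id-\theta$ along the range of $id-\theta$, and it is completely positive. The map $id-\theta+\bE$ is invertible.

\begin{theorem}
\label{stein}Let $\fz$ be a point on a finite dimensional space $H$. Let $B$ and $C$ map $H$ into a finite dimensional Hilbert space $G$, and put $\Delta=Ad\,B-Ad\,C:N\rightarrow B(G)$. The following are equivalent.

\begin{enumerate}
\item There is an $X\in\TE_{1}$ with $BX(\fz)=C$.

\item There are an $X\in\HE_{1}$ and a sequence $r_{k}\uparrow1$ with $BX(r_{k}\fz)\rightarrow C$.

\item The map $\Delta\circ\bE$ is completely positive, and so, for some $t\geq0$, is
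\[
\Gamma_{t}=\Delta\circ(id-\theta+\bE)^{-1}+t\operatorname{tr}(\bE(\cdot))I_{G}.
\]

\item There is a completely positive map $\Gamma:N\rightarrow B(G)$ such that $\Delta-\Gamma\circ(id-\theta)$ is completely positive.
\end{enumerate}
\end{theorem}

\begin{remark}
When $\|\fz\|<1$ we have $\bE=0$, and $\Gamma_{t}$ is the Pick map (\ref{pickmap}). On the boundary, $t$ plays the part of the unspecified diagonal entries in a classical boundary Pick matrix \cite{S98}. Condition (4) is a Stein inequality. The passage from (4) to (1) is a version of the ``lurking isometry'' argument, as in \cite{BB07,MS08}. That the resulting function lies in $\TE$ parallels the theorem of Jury, Martin and Shamovich on rational functions in Fock space \cite{JMS21}. The main new point is that (4) is necessary, although (2) assumes no regularity at the boundary.
\end{remark}

\begin{proof}
(of Theorem \ref{stein}) Clearly (1) implies (2). Also (3) implies (4), because $\Delta-\Gamma_{t}\circ(id-\theta)=\Delta\circ\bE$.

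Assume (2), and put $C_{r}=BX(r\fz)$. An element that is superharmonic for $\fz$ is superharmonic for $r\fz$. So (\ref{left}) holds with $C_{r}$ in place of $C$, and in the limit it holds for $C$. Since $\bE$ carries positive matrices over $N$ to harmonic ones, $\Delta\circ\bE$ is completely positive.

To deal with $\Gamma_{t}$ we make two observations. First, some finite sum of potentials dominates $q$, so $\theta^{n}(q)\rightarrow0$. Now $\theta(Nq)\subseteq Nq$, because $qH$ is invariant, and $\|\theta^{n}(cq)\|\leq\|c\|\,\|\theta^{n}(q)\|^{1/2}$. Hence $\theta$ has spectral radius less than one on $Nq$. It follows that $\bE$ vanishes on $Nq$ and on $qN$, and that
\[
\Gamma_{t}(c)=\sum_{n\geq0}\Delta(\theta^{n}(c)),\qquad c\in Nq.
\]
Second, $\operatorname{tr}\circ\bE$ is faithful on $pNp$. Indeed, if $b\geq0$ and $\operatorname{tr}\bE(b)=0$, then $\bE(b)=0$, so $b$ is in the range of $id-\theta$. The partial sums of $\sum\theta^{n}(b)$ are then bounded, the sum is a potential, and $pb=0$.

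The map $\Gamma_{t}$ is completely positive if and only if the Hermitian form
\[
(c\otimes g,\,c^{\prime}\otimes g^{\prime})\mapsto\langle\Gamma_{t}(c^{\prime\ast}c)g,g^{\prime}\rangle
\]
on $N\otimes G$ is positive semidefinite. For $u\in Nq\otimes G$ and $v\in Np\otimes G$, its value on the diagonal at $u+v$ may be written
\[
P(u,u)+2\operatorname{Re}Q(u,v)+S(v,v)+t\,\Omega(v,v).
\]
By our two observations, $P$, $Q$ and $S$ do not depend on $t$, and $\Omega$ is positive definite. As the spaces are finite dimensional, the form is positive semidefinite for large $t$ provided that
\begin{equation}
P\geq0,\quad\text{and}\quad Q(u,\cdot)=0\text{ whenever }P(u,u)=0. \label{kernel}
\end{equation}

To prove (\ref{kernel}), fix $r<1$ and consider the point $\fw=\fz_{ac}\oplus r\fz$ on $qH\oplus H$. Since $\theta_{\fw}^{n}(I)\rightarrow0$, the spectral radius of $\theta_{\fw}$ is less than one. By Lemma \ref{ac}, $X$ has a value at $\fw$, and $BX_{ac}=\lim C_{r_{k}}q=Cq$. Thus
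\[
[\,B|_{qH}\ \ B\,]\,X(\fw)=[\,C|_{qH}\ \ C_{r}\,].
\]
By Theorem \ref{main} and Remark \ref{special}, the Pick map of this problem is completely positive. Apply it to the positive matrices $(w_{i}^{\ast}w_{j})$, where each $w_{i}:qH\oplus H\rightarrow H$ is either $[\,c\ \ 0\,]$ with $c\in Nq$ or $[\,0\ \ c^{\prime}\,]$ with $c^{\prime}\in Np$. We obtain
\[
P(u,u)+2\operatorname{Re}Q_{r}(u,v)+S_{r}(v,v)\geq0
\]
for all $u$ and $v$, where $S_{r}$ is a form on $Np\otimes G$ and
\[
Q_{r}(c\otimes g,\,c^{\prime}\otimes g^{\prime})=\sum_{n\geq0}r^{n}\left\langle \bigl(B\theta^{n}(c^{\prime\ast}c)B^{\ast}-C_{r}\theta^{n}(c^{\prime\ast}c)C^{\ast}\bigr)g,g^{\prime}\right\rangle .
\]
Taking $v=0$ gives $P\geq0$. If $P(u,u)=0$, then replacing $u$ by its scalar multiples gives $Q_{r}(u,\cdot)=0$. Since $Q_{r_{k}}\rightarrow Q$, (\ref{kernel}) follows. This proves (3).

Finally, assume (4). Write $\Gamma$ in Kraus form, $\Gamma(a)=\gamma a^{(l)}\gamma^{\ast}$ with $\gamma:H^{l}\rightarrow G$. Let $N$ act on $H\oplus(E\otimes H)^{l}$ by $\pi_{1}(a)=a\oplus(I_{E}\otimes a)^{(l)}$, and on $H\oplus H^{l}$ by $\pi_{2}(a)=a^{(l+1)}$. Put $F_{1}=[\,B\ \ \gamma\fz^{(l)}\,]$ and $F_{2}=[\,C\ \ \gamma\,]$. Condition (4) says that $F_{1}\pi_{1}(\cdot)F_{1}^{\ast}-F_{2}\pi_{2}(\cdot)F_{2}^{\ast}$ is completely positive. Hence
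\[
\pi_{1}(a)F_{1}^{\ast}g\mapsto\pi_{2}(a)F_{2}^{\ast}g
\]
extends linearly to a contraction on a subspace that reduces $\pi_{1}$. Extend it by zero on the orthogonal complement, and let $V$ be its adjoint. Then $V\pi_{2}(a)=\pi_{1}(a)V$ and $F_{1}V=F_{2}$.

Let $e$ be the central projection of $M$ with $\ker\sigma=M(1-e)$, so that $Me\cong\sigma(M)$ is finite dimensional. The entries in the first row of $V$ commute with $N$, so they have the form $\sigma(m)$ with $m\in Me$. Any other entry $V_{ij}:H\rightarrow E\otimes H$ satisfies $V_{ij}a=(I_{E}\otimes a)V_{ij}$. Writing $L_{\zeta}x=\zeta\otimes x$, we see that $\zeta\mapsto V_{ij}^{\ast}L_{\zeta}$ is a bounded module map from $E$ into $\sigma(M)\cong Me$. Since $E$ is self-dual, $V_{ij}=L_{\xi}$ for some $\xi\in Ee$. Replace each $\sigma(m)$ by $m$ and each $L_{\xi}$ by $T_{\xi}$, to get a matrix
\[
U=\begin{pmatrix}
U_{11} & U_{12}\\
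U_{21} & U_{22}
\end{pmatrix}
\in M_{1+l}(\TE),
\]
where $U_{22}$ is $l\times l$. Then $U^{\ast}U$ lies in $M_{1+l}(Me)$ and $\sigma$ carries it to $V^{\ast}V$. So $\|U\|\leq1$. Also $U(\fz)=(I\oplus\fz^{(l)})V$, so that
\begin{equation}
[\,B\ \ \gamma\,]\,U(\fz)=[\,C\ \ \gamma\,]. \label{colligation}
\end{equation}

We claim that
\[
X=U_{11}+\sum_{n\geq0}U_{12}U_{22}^{n}U_{21}
\]
is the required solution. The map $\Psi(x)=U_{22}^{\ast}xU_{22}$ preserves the finite dimensional algebra $M_{l}(Me)$. From $U_{12}^{\ast}U_{12}+U_{22}^{\ast}U_{22}\leq1$ we get $\sum_{n}\Psi^{n}(U_{12}^{\ast}U_{12})\leq1$, so the terms of this series tend to zero. An orbit of a linear map on a finite dimensional space that tends to zero does so geometrically. Since $\|U_{12}U_{22}^{n}\|^{2}=\|\Psi^{n}(U_{12}^{\ast}U_{12})\|$, the series for $X$ converges absolutely, and $X\in\TE$.

For $r<1$, put $Y_{r}=(1-rU_{22})^{-1}U_{21}$ and $X_{r}=U_{11}+rU_{12}Y_{r}$. Then $U\binom{1}{rY_{r}}=\binom{X_{r}}{Y_{r}}$, so $X_{r}^{\ast}X_{r}+Y_{r}^{\ast}Y_{r}\leq1+r^{2}Y_{r}^{\ast}Y_{r}$. Thus $\|X_{r}\|\leq1$. Since $X_{r}\rightarrow X$ in norm, $\|X\|\leq1$.

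Lastly, put $\alpha=U_{22}(\fz)$ and $\beta=U_{21}(\fz)$. By (\ref{colligation}), $BU_{11}(\fz)=C-\gamma\beta$ and $BU_{12}(\fz)=\gamma(I-\alpha)$. So the series for $BX(\fz)$ telescopes, and $BX(\fz)=C-\lim\gamma\alpha^{n}\beta$. But $\beta\beta^{\ast}+\alpha\alpha^{\ast}\leq I$, whence $\sum\alpha^{n}\beta\beta^{\ast}\alpha^{\ast n}\leq I$ and $\alpha^{n}\beta\rightarrow0$. This proves (1).
\end{proof}

\section{Examples of the Interpolation Theorems}

The first example shows that neither the $\varepsilon$ nor the hypothesis on the rank can be removed from Theorem \ref{finiterank}. It also explains why Theorem \ref{main} must be stated in terms of limits.

\begin{example}
Let $M=E=\mathbb{C}$, so that a point is a contraction operator. For $\fz=0\oplus1$ on $\mathbb{C}^{2}$ we have $q=1\oplus0$. The problem $X(\fz)=q$ asks that $X(0)=1$ and $X(1)=0$. It has solutions of norm arbitrarily close to one, and none of norm one.

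Now let $\fz=\frac{1}{2}S\oplus1$, where $S$ is the unilateral shift. Then $q=I\oplus0$, and the problem $X(\fz)=q$ again satisfies the Pick condition. It has no solution of any norm, since $X(\frac{1}{2}S)=I$ forces $X=1$.
\end{example}

The next point is not a direct sum of an absolutely continuous point and a singular one.

\begin{example}
Let $M=\mathbb{C}$ and $E=\mathbb{C}^{2}$, so that $\TE$ is Popescu's noncommutative disc algebra. On $H=\mathbb{C}^{2}$ take the row coisometry $\fz=(e_{22},e_{12})$, where the $e_{ij}$ are the matrix units. Then $\theta(a)=a_{22}I$. The superharmonic matrices are the $b\otimes e_{11}+c\otimes I$ with $b,c\in M_{n}(\mathbb{C})$ positive, and $q=e_{11}$. By Corollary \ref{values}, $\cV(\fz)$ consists of all upper triangular contractions $W=(w_{ij})$.

Here $\bE=\theta$. For the problem $X(\fz)=W$ with $W\in\cV(\fz)$, the map $\Delta\circ\bE$ is completely positive, and $\Gamma_{t}(a)=a-WaW^{\ast}+2ta_{22}I$. The first column of the Choi matrix $(\Gamma_{t}(e_{ij}))$ has entries $(1-|w_{11}|^{2})e_{11}$ and $(I-\bar{w}_{11}W)e_{21}$. By Theorem \ref{stein}, $W$ is the value of an element of $\TE_{1}$ exactly when $|w_{11}|<1$ or $W$ is a unimodular scalar.
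\end{example}

\begin{example}
Let $M=\mathbb{C}$ and $E=\mathbb{C}^{d}$, and let $\fz$ be a row coisometry of $n\times n$ matrices that generate $M_{n}(\mathbb{C})$ as an algebra. The invariant subspace $qH$ is not $H$, since $\theta^{k}(q)\rightarrow0$ while $\theta(I)=I$. So $\fz$ is singular. For the problem $X(\fz)=W$ with $\|W\|\leq1$, the map $\Delta\circ\bE$ is completely positive by Corollaries \ref{values} and \ref{singularvalues}. So is $\Gamma_{t}$ for large $t$, because (\ref{kernel}) is vacuous. Thus every contraction in $M_{n}(\mathbb{C})$ equals $X(\fz)$ for some $X\in\TE_{1}$. This is an exact counterpart, at the boundary point itself, of the asymptotic formula in \cite{AJP20}.
\end{example}

\begin{example}
Let $M$ have separable predual, and let $\alpha$ be an automorphism of $M$ that preserves a faithful normal state. Represent $M$ on the GNS space $H$ of this state, with cyclic vector $\Omega$, and let $u$ be the unitary with $um\Omega=\alpha(m)\Omega$. For $E={}_{\alpha}M$, the algebra $\HE$ is an analytic crossed product, and $\fz=u^{\ast}$ is a point. If $X$ has Fourier coefficients $X_{n}\in M$, then $X(r\fz)=\sum r^{n}u^{\ast n}X_{n}$ \cite[Example 6.7]{MS04}.

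The map $\theta(a)=u^{\ast}au$ on $M^{\prime}$ preserves the faithful normal state given by $\Omega$. So it has no nonzero potentials, and $\fz$ is singular. If $\alpha$ is ergodic, then $M$ and $u$ generate $B(H)$. Theorem \ref{exact} and Corollary \ref{singularvalues} then show that every contraction on $H$ is a strong Abel sum
\[
\lim_{r\uparrow1}\sum_{n\geq0}r^{n}u^{\ast n}X_{n}
\]
for some $X$ in the unit ball of the analytic crossed product.
\end{example}

\begin{remark}
Two questions are left open. When $H$ is infinite dimensional and $q\notin\sigma(M)$, we do not know which individual problems have exact solutions in $\HE_{1}$. Also, \cite[Theorem 5.3]{MS04} has a supplement that produces solutions commuting with a prescribed subalgebra of $M$. We have not tried to extend that supplement to the closed disc.
\end{remark}

\end{document}
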